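\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cld}{{\sf cd}}
\newcommand{\gld}{{\sf gd}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\title[Acyclic embeddings in the optimal dimension]{Acyclic embeddings and the relative Kan--Thurston theorem in the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $n\ge2$. We prove that every group of cohomological dimension $n$ is a subgroup of an acyclic group of cohomological dimension $n$. More generally, let $G$ be a group and $Y$ a connected complex, both of cohomological dimension at most $n$. Then every map $BG\to Y$ extends to an acyclic map $BA\to Y$, where $A$ is a group of cohomological dimension at most $n$ containing $G$. This determines the least possible dimension in the relative form of the Kan--Thurston theorem. Both statements are false for $n=1$. A main ingredient is a small cancellation argument which allows the $(n+1)$-cells needed to kill the top homology to be cancelled from a free resolution.
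\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this article we determine the dimension required in two classical theorems on the homology of discrete groups. The first, due to Kan and Thurston \cite{KT}, says that every connected space has the homology of a group. The second, on which the first rests, says that every group embeds in an acyclic group \cite{KT,BDH}.

Let $Y$ be a connected CW-complex. Its \emph{cohomological dimension} $\cld(Y)$ is the least $n$ such that $H^j(Y;M)=0$ for all $j>n$ and all local coefficient systems $M$. For a group $G$ with classifying space $BG$ we put $\cld(G)=\cld(BG)$, and we write $\gld(G)$ for the least dimension of a model for $BG$. By the theorem of Eilenberg and Ganea \cite{EG}, one has $\cld(G)\le\gld(G)\le\max\{3,\cld(G)\}$. The group $G$ is \emph{acyclic} if $H_j(G;\Z)=0$ for all $j>0$. A map $X\to Y$ of connected complexes is \emph{acyclic} if it induces an isomorphism in homology with coefficients in $\Z[\pi_1Y]$.

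Kan and Thurston proved that every $Y$ receives an acyclic map from some $BA$. Baumslag, Dyer and Heller \cite{BDH} and Maunder \cite{Mau} gave constructions which keep control of finiteness and dimension, and Leary \cite{Lea} gave one in non-positive curvature. The problem changes when $A$ is required to contain a prescribed group $G$. The natural approach is to start from $BG$ and attach aspherical substitutes for cells, as in the papers just cited or in the relative hyperbolization of Davis, Januszkiewicz and Weinberger \cite{DJW}. If $BG$ is $n$-dimensional, then killing $H_n(G;\Z)$ takes cells of dimension $n+1$, and one obtains the bound $\cld(A)\le n+1$. These cells cannot be omitted, since the top homology of a subcomplex of an $n$-dimensional complex injects. Whether the extra dimension is needed for the \emph{group} $A$ has, as far as we know, remained undecided. We show that it is not.

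\begin{thm}[Relative Kan--Thurston Theorem]\label{main}
Let $n\ge2$, let $G$ be a group with $\cld(G)\le n$, and let $Y$ be a connected CW-complex with $\cld(Y)\le n$. For every map $f\colon BG\to Y$ there are a group $A$ containing $G$, with $\cld(A)\le n$, and an acyclic map $BA\to Y$ whose restriction to $BG$ is homotopic to $f$.
\end{thm}

Any such $A$ satisfies $\cld(A)\ge\cld(G)$, because it contains $G$. It also satisfies $\cld(A)\ge\cld(Y)$, because an acyclic map induces isomorphisms in cohomology for all coefficient systems on its target. The least possible value of $\cld(A)$ is therefore exactly $\max\{\cld(G),\cld(Y)\}$, whenever this number is at least two. No finiteness or cardinality assumptions are made on $G$ or $Y$.

Taking $Y$ to be a point gives the following.

\begin{cor}[Acyclic Embedding Theorem]\label{cor:acyclic}
Every group of cohomological dimension $n\ge2$ embeds in an acyclic group of cohomological dimension $n$.
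\end{cor}

For instance, when $n\ge3$, the fundamental group of any closed aspherical $n$-manifold embeds in the fundamental group of an $n$-dimensional complex which is both aspherical and acyclic. So does the direct product of $n$ free groups. Taking $Y$ to be a classifying space in Theorem \ref{main} gives a statement about arbitrary homomorphisms.

\begin{cor}\label{cor:factor}
Let $n\ge2$. Every homomorphism $G\to\pi$ between groups of cohomological dimension at most $n$ factors as $G\hookrightarrow A\twoheadrightarrow\pi$, where $\cld(A)\le n$ and the kernel of $A\to\pi$ is acyclic.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $BG\to B\pi$. The pullback to $BA$ of the universal cover of $B\pi$ has the homology of a point. It is connected, so $A\to\pi$ is onto, and it is then a classifying space for the kernel.
\end{proof}

The model for $BA$ that we construct does have cells of dimension $n+1$. We prove that their boundary map is split injective over $\Z A$. Each new such cell is the top cell of an oriented pseudomanifold. As Poincar\'e duality suggests, a cochain can be modified inside this pseudomanifold so as to absorb any error lying in the augmentation ideal of $U$, the image in $A$ of its fundamental group. If $U$ is perfect, the modification can be chosen to be invisible in homology over $Y$, and then infinitely many modifications can be made compatibly. To make $U$ large enough and perfect we use the following result, which is our main group-theoretic ingredient. Recall that $C\le P$ is \emph{malnormal} if $C\cap xCx^{-1}=1$ for all $x\in P\setminus C$.

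\begin{thm}\label{mainalg}
Let $X$ be a finite-dimensional aspherical complex with fundamental group $B=B_0*_CP$. Suppose that $C$ is malnormal in $P$, and that $[P,P]$ meets infinitely many double cosets $CxC$. Let $U\le H\le B$ be subgroups such that $H$ is finitely generated and $U$ contains $P$ and an element of $B_0\setminus C$. Then there are $r_1,\dots,r_m\in H$ such that:
\begin{enumerate}[(a)]
\item the complex $X'$ obtained by attaching $2$-cells to $X$ along $r_1,\dots,r_m$ is aspherical;
\item $B_0$ embeds in $\pi_1X'$;
\item $U$ and $H$ have the same image in $\pi_1X'$, and this image is perfect.
\end{enumerate}
\end{thm}

The idea of using small cancellation relations to force given elements into a subgroup is due to Ol'shanskii \cite{Ols}; see also Osin \cite{Osi}. The cohomology of quotients of this kind has been studied by Petrosyan and Sun \cite{PS}. The version we need follows from classical small cancellation theory over amalgamated products.

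\begin{rem}
For $n\ge3$ the group $A$ in Theorem \ref{main} has an $n$-dimensional classifying space, by \cite{EG}. For $n=2$ the theorem concerns cohomological dimension only. It applies in particular to the counterexample to the Eilenberg--Ganea conjecture announced in \cite{OAI}, and every group containing that example has geometric dimension at least three.
\end{rem}

Our construction takes infinitely many steps, and we make no claim about finiteness properties of $A$. This leaves the following.

\begin{question}
Suppose that $G$ has a finite classifying space of dimension $n\ge2$. Does $G$ embed in an acyclic group with a finite classifying space of dimension $n$?
\end{question}

The paper is organised as follows. Section \ref{sec:prelim} collects what we need about chain complexes, pseudomanifolds and hyperbolization. In Section \ref{sec:attach} we explain how to kill a homology class while preserving asphericity, and in Section \ref{sec:main} we prove Theorem \ref{main}. The argument depends on Theorem \ref{mainalg}, which is proved in Section \ref{sec:sc}.

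\section{Preliminaries on chain complexes and pseudomanifolds}\label{sec:prelim}

Modules are left modules, and aspherical complexes are connected. For a group $H$ we denote by $I_H$ the augmentation ideal of $\Z H$. We use three elementary facts (see \cite{Bro}).
\begin{itemize}
\item If $H$ is generated by elements $u_i$, then $I_H=\sum_i(1-u_i)\Z H$.
\item If $H$ is perfect, then $I_H=I_H^2$.
\item If $N$ is normal in $A$ and $F$ is a $\Z A$-module, then the kernel of the map $F\to\Z[A/N]\otimes_{\Z A}F$ is $I_NF$.
\end{itemize}
The next lemma is also standard; compare \cite{Wall}.

\begin{lem}\label{lem:chain}
Let $D$ be a chain complex of projective modules which is zero in negative degrees.
\begin{enumerate}[(a)]
\item Suppose $D_j=0$ for $j>n+1$. Then $H^{n+1}(D;M)=0$ for all $M$ if and only if $\partial\colon D_{n+1}\to D_n$ is split injective.
\item Suppose $H_j(D)=0$ for $j\le n$, and $H^j(D;M)=0$ for all $j>n+1$ and all $M$. Then $H_{n+1}(D)$ is projective, and $H_j(D)=0$ for $j\ne n+1$.
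\end{enumerate}
\end{lem}

It is convenient to include connectedness, normality and orientation in the definition of a pseudomanifold.

\begin{defn}
Let $m\ge2$. A \emph{closed $m$-pseudomanifold} is a finite connected simplicial complex which is a union of coherently oriented $m$-simplices, in which every $(m-1)$-simplex lies in exactly two $m$-simplices, and every simplex of codimension at least two has connected link. An \emph{$m$-pseudomanifold} $N$ is the result of deleting small open cone neighbourhoods of some of the vertices of a closed one. The links of these vertices form the \emph{boundary} $\partial N$, and the closed pseudomanifold is denoted by $\wh N$.
\end{defn}

The condition on links implies that in any connected covering space of a triangulated pseudomanifold, two top simplices can be joined by a sequence of top simplices in which consecutive terms share a face of codimension one.

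\begin{lem}\label{lem:represent}
Let $X\subseteq Y$ be path-connected spaces and let $m\ge2$. Every class in $H_m(Y,X;\Z)$ is the image of the fundamental class under a map $(N,\partial N)\to(Y,X)$, where $N$ is an $m$-pseudomanifold with non-empty boundary.
\end{lem}

\begin{proof}
Take a relative singular cycle and cone off its boundary, obtaining a cycle in $Y\cup CX$. Glue its simplices along cancelling pairs of faces, as in \cite[Section 2.1]{Hat}. All identifications are generated by gluings in codimension one, so after subdivision each component is a closed pseudomanifold. Delete neighbourhoods of the vertices which map to the cone point, and retract the rest of $CX$ onto $X$. Finally, form the connected sum of the components and an $m$-sphere, and delete a small ball which, after a homotopy, maps into $X$.
\end{proof}

We use Gromov's orientable hyperbolization procedure in the following form; see \cite[Section 3.4]{Gro}, \cite[Section 4]{DJ} and \cite[Section 7]{CD}.

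\begin{thm}\label{thm:hyp}
For every closed $m$-pseudomanifold $K$ there are a closed $m$-pseudomanifold $J$, carrying a locally $\CAT(0)$ piecewise Euclidean metric, and a map $J\to K$ of degree one which is a PL homeomorphism over a neighbourhood of each vertex of $K$.
\end{thm}

To pass from the usual formulation to this one, recall that hyperbolization replaces each simplex by an oriented manifold with corners, replaces each vertex by a single point, and preserves links. The map is defined near the vertices by the identification of links. It is then extended face by face, using the fact that a simplex with neighbourhoods of its vertices removed is contractible.

Finally we fix notation for complexes over a given connected complex $Y$. Put $\pi=\pi_1Y$ and $\Lambda=\Z\pi$. Given $f\colon X\to Y$, let $\overline X$ be the pullback to $X$ of the universal cover $\wt Y$. We write $C_*(X;\Lambda)$ for the cellular chain complex of $\overline X$, and $H_*(Y,X;\Lambda)$ for the relative homology of the map $\overline X\to\wt Y$. Thus $f$ is acyclic if and only if $H_*(Y,X;\Lambda)=0$. If $X$ is connected and $f$ is $\pi_1$-surjective, then $\overline X$ is connected, so this homology vanishes in degrees $0$ and $1$. By Lemma \ref{lem:represent}, applied to a mapping cylinder, each class of higher degree is then represented by a map $\partial N\to\overline X$ together with an extension $N\to\wt Y$ of the composite $\partial N\to\wt Y$.

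\section{Aspherical attachments}\label{sec:attach}

In this section we kill relative homology classes by attaching hyperbolized pseudomanifolds. The first proposition is a form of relative hyperbolization, and follows the method of \cite{DJW} and Belegradek \cite{Bel}. We give the proof because our attaching maps need not be $\pi_1$-injective.

\begin{prop}\label{prop:relhyp}
Let $N$ be an $m$-pseudomanifold. There are an $m$-pseudomanifold $V$ with $\partial V=\partial N$, and a degree one map $V\to N$ which is the identity on the boundary, such that $\pi_1\wh V\ne1$ and the following holds. Let $X$ be a disjoint union of aspherical complexes, and let $g\colon\partial V\to X$ be a map such that $Z=X\cup_gV$ is connected. Then:
\begin{enumerate}[(a)]
\item $Z$ is aspherical, and each component of $X$ is $\pi_1$-injective in $Z$;
\item $\pi_1Z$ acts by isometries on a complete $\CAT(0)$ space, freely outside a discrete set of points whose stabilisers are the conjugates of the fundamental groups of the components of $X$.
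\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:hyp} to $K=\wh N$. Let $O\subseteq J$ be the set of vertices corresponding to the cone points of $\wh N$, and obtain $V$ by deleting open balls of small radius $\varepsilon$ about the points of $O$. The complex $\wh V=J$ is aspherical and has non-zero top homology, so $\pi_1\wh V\ne1$.

We may assume that $V$ is attached to $X$ through the mapping cylinder of $g$, and we identify the open cylinder with the union of the punctured $\varepsilon$-balls. Let $q\colon\wt Z\to S$ be the map which collapses each component $X_p$ of the preimage of $X$ in the universal cover to a point $p$. Then $S$ is simply connected. Away from the collapsed points, $S$ is a covering space of $J\setminus O$. Hence $S$ is a piecewise Euclidean complex with finitely many shapes of cells, and its links are disjoint unions of covering spaces of links in $J$.

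Such a covering space is locally $\CAT(1)$. It contains no closed local geodesic of length less than $2\pi$, since this would project to one in a $\CAT(1)$ space. It is therefore $\CAT(1)$, and so $S$ is a complete $\CAT(0)$ space, by the link criterion \cite[Chapter II.5]{BH}.

Fix a collapsed point $p$. Radial projection retracts the complement in $S$ of the open $\varepsilon$-ball about $p$ onto the $\varepsilon$-sphere, and the lift of $g$ maps this sphere to $X_p$. Together with $q$ and the projection of the mapping cylinder, these maps define a retraction $\wt Z\to X_p$. So $X_p$ is simply connected. This proves the injectivity in (a), and shows that each $X_p$ is contractible. It follows that $q$ is a homotopy equivalence, whence $\wt Z$ is contractible. The action of $\pi_1Z$ on $S$ is as described in (b).
\end{proof}

\begin{defn}
Let $X$ be an aspherical complex with a map to $Y$. An \emph{enlargement} of $X$ is an aspherical complex containing $X$ as a $\pi_1$-injective subcomplex, together with an extension of the map to $Y$.
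\end{defn}

By compactness, the union of a well-ordered increasing sequence of successive enlargements is an enlargement of each of its terms. Proposition \ref{prop:relhyp} is enough to deal with every degree except the top one.

\begin{lem}\label{lem:lower}
Let $n\ge2$. Every aspherical complex $X$ with a map to $Y$ has an enlargement $X'$, obtained by attaching cells of dimension at most $n$, such that $\pi_1X'\to\pi$ is onto and $H_j(Y,X';\Lambda)=0$ for $j\le n$.
\end{lem}

\begin{proof}
After taking a wedge with circles we may assume that $\pi_1X\to\pi$ is onto. Let $2\le j\le n$, and represent a class in $H_j(Y,X;\Lambda)$ by a pseudomanifold $N$. Attach the corresponding $V$ along $\partial N\to X$, and map it to $Y$ through $N$. By Proposition \ref{prop:relhyp} this gives an enlargement in which the class vanishes. Do this in turn for all classes in degrees $2,\dots,n$. Repeat the whole process countably many times and take the union.
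\end{proof}

In the top degree we need to know the boundary of the new cell in the universal cover, and we need to be able to apply Theorem \ref{mainalg}.

\begin{prop}\label{prop:cap}
Let $n\ge2$, let $X$ be an aspherical complex with a $\pi_1$-surjective cellular map to $Y$, and let $\xi\in H_{n+1}(Y,X;\Lambda)$. Then $\xi$ is represented by cellular maps $\partial Q\to\overline X$ and $Q\to\wt Y$, where $Q$ is an $(n+1)$-pseudomanifold having a CW-structure with a single $(n+1)$-cell, and the following holds.

For every finite-dimensional enlargement $X'$ of $X$, the complex $X^+=X'\cup Q$ is an enlargement of $X'$. Put $B=\pi_1X^+$. Let $e$ be a lift of the top cell of $Q$ to the universal cover of $X^+$, and let $U\le B$ be the stabiliser of the component of the preimage of $Q\setminus\partial Q$ containing $e$. Then $U$ is finitely generated, it has trivial image in $\pi$, and:
\begin{enumerate}[(a)]
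\item for suitable lifts $c_1,\dots,c_l$ of the $n$-cells of $Q\setminus\partial Q$,
\[
\partial e=\beta+\sum_{i=1}^l(1-u_i)c_i,
\]
where $u_1,\dots,u_l$ generate $U$ and $\beta$ is a combination of lifts of cells of $X$;
\item for every finitely generated $H$ with $U\le H\le\ker(B\to\pi)$, there is an enlargement of $X'$, obtained by attaching finitely many $2$-cells to $X^+$, in whose fundamental group $U$ and $H$ have the same image, and this image is perfect.
\end{enumerate}
\end{prop}

\begin{proof}
Represent $\xi$ by a pseudomanifold $N$. In the interior of a top simplex choose a copy $N_1$ of $T^{n-1}\times D^2$, and let $N_0$ be the closure of its complement. Let $V$ and $W$ be the pseudomanifolds obtained from $N_0$ and $N_1$ by Proposition \ref{prop:relhyp}, and put
\[
Q=V\cup_{T^n}W.
\]
There is a degree one map $Q\to N$ which is the identity on the boundary, so $Q$ represents $\xi$. Triangulate $Q$ and choose a spanning tree in the dual graph. The open top simplices and the open $n$-simplices dual to the edges of the tree together form an open $(n+1)$-cell. This cell and the remaining simplices give the CW-structure, and we homotope the maps to be cellular.

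Choose a base point in $T^n$, and put $B_0=\pi_1(X'\cup V)$, $P=\pi_1W$ and $C=\pi_1T^n$. Apply Proposition \ref{prop:relhyp}(a) to $V$ attached to $X'\sqcup T^n$, and to $W$ attached to $T^n$. We find that $X'\cup V$ and $W$ are aspherical, that $\pi_1X'$ embeds in $B_0$, and that $C$ embeds in both $B_0$ and $P$. Hence $X^+$ is aspherical with $B=B_0*_CP$, and it is an enlargement of $X'$.

Assertions (a) and (b) are unaffected by translating $e$, so we may assume that $U$ is the image of $\pi_1Q$ in $B$. This is finitely generated, and it dies in $\pi$ because $Q\to Y$ lifts to $\wt Y$.

Each interior $n$-cell of $Q$ occurs twice in the boundary of the top cell, with opposite orientations. Write the corresponding two faces of $e$ as $c_i$ and $u_ic_i$. This gives the formula in (a). The component of the preimage of $Q\setminus\partial Q$ containing $e$ is tiled by the $U$-translates of $e$, and the tiles adjacent to $e$ across an $n$-cell are the $u_i^{\pm1}e$. Any two tiles are joined by a sequence of such adjacencies, so the $u_i$ generate $U$.

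For (b) we check the hypotheses of Theorem \ref{mainalg}. Let $P$ act on a $\CAT(0)$ space as in Proposition \ref{prop:relhyp}(b), and let $o$ be the point with stabiliser $C$. The fixed set of a non-trivial subgroup is convex and discrete, so it contains at most one point. In particular, $C$ is malnormal in $P$. Moreover $P$ has no fixed point. Otherwise $P=C$, whereas the quotient of $P$ by the normal closure of $C$ is $\pi_1\wh W\ne1$.

It follows that no non-trivial normal subgroup of $P$ has a fixed point. Thus $C$ is not normal, so $[P,P]\ne1$, and so $[P,P]$ has no fixed point. Its orbits are therefore unbounded \cite[II.2.8]{BH}. Since the distance $d(o,xo)$ depends only on $CxC$, the group $[P,P]$ meets infinitely many double cosets.

Clearly $P\le U$. Choose an element of $\pi_1V$ with non-trivial image in $\pi_1\wh V$. It survives when $X'$ and $T^n$ are each collapsed to a point in $X'\cup V$, since the resulting space is $\wh V$ with some points identified. So it gives an element of $U$ lying in $B_0\setminus C$.

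Theorem \ref{mainalg} now applies. The relators lie in $H$, so they die in $\pi$ and the map to $Y$ extends over the new $2$-cells. Since $\pi_1X'\le B_0$, the result is an enlargement of $X'$.
\end{proof}

\section{The Relative Kan--Thurston Theorem}\label{sec:main}

In this section we prove Theorem \ref{main}. Throughout, $n\ge2$ and $\cld(Y)\le n$, and maps to $Y$ are taken to be cellular. We first arrange that the homology to be killed is a free module in a single degree.

\begin{defn}
An aspherical complex $X$ with a map to $Y$ is \emph{prepared} if $\dim X\le n+1$, the homomorphism $\pi_1X\to\pi$ is onto, and the $\Lambda$-module $H_j(Y,X;\Lambda)$ is zero for $j\ne n+1$ and free for $j=n+1$.
\end{defn}

\begin{lem}\label{lem:prepare}
Let $X$ be an aspherical complex of dimension at most $n+1$ with a map to $Y$. If $\partial\colon C_{n+1}(X;\Lambda)\to C_n(X;\Lambda)$ is split injective, then $X$ has a prepared enlargement obtained by attaching cells of dimension at most $n$.
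\end{lem}

\begin{proof}
Let $X'$ be given by Lemma \ref{lem:lower}. It has the same $(n+1)$-cells as $X$, so its top boundary map over $\Lambda$ is still split injective. For every $\Lambda$-module $M$, both $H^j(X';M)$ and $H^j(Y;M)$ vanish for $j>n$. Hence $H^j(Y,X';M)=0$ for $j>n+1$. By Lemma \ref{lem:chain}(b), the only relative homology is a projective module in degree $n+1$.

Apply Lemma \ref{lem:lower} to the map from $T^n$ to a point. We obtain an $n$-dimensional aspherical complex $R$ with no reduced homology below degree $n$. The group $H_n(R;\Z)$ is free, and it is non-zero because it contains $H_n(T^n;\Z)$. Taking the wedge of $X'$ with $\kappa$ copies of $R$, each mapped to a point, adds a free module of rank at least $\kappa$ to $H_{n+1}(Y,X';\Lambda)$ and changes nothing in other degrees. For a large enough infinite cardinal $\kappa$ the sum is free, by the Eilenberg swindle.
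\end{proof}

Given a prepared complex $X$, choose a basis of $H_{n+1}(Y,X;\Lambda)$ indexed by a set $E$. For each $e\in E$ choose a representative $Q_e$ as in Proposition \ref{prop:cap}, and let $z_e\in C_n(X;\Lambda)$ be the image of the fundamental cycle of $\partial Q_e$. Define a chain complex
\[
D(X)=C_*(X;\Lambda)\oplus\Lambda E,
\]
where the free module $\Lambda E$ is placed in degree $n+1$ and $\partial e=z_e$. Sending $e$ to the image of the top cell of $Q_e$ extends $C_*(X;\Lambda)\to C_*(Y;\Lambda)$ to a chain map
\begin{equation}\label{eq:equiv}
D(X)\longrightarrow C_*(Y;\Lambda).
\end{equation}
The new generators kill a basis of the only relative homology module, so \eqref{eq:equiv} is a chain homotopy equivalence. We now have all that is needed for the main result, which we state again.

\begin{thm}[Relative Kan--Thurston Theorem]\label{mainrestated}
Let $n\ge2$, let $G$ be a group with $\cld(G)\le n$, and let $Y$ be a connected CW-complex with $\cld(Y)\le n$. For every map $f\colon BG\to Y$ there are a group $A$ containing $G$, with $\cld(A)\le n$, and an acyclic map $BA\to Y$ whose restriction to $BG$ is homotopic to $f$.
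\end{thm}

\begin{proof}
We construct successive enlargements $BG\subseteq X_0\subseteq X_1\subseteq\cdots$ with each $X_k$ prepared. Write $A_k=\pi_1X_k$ and $D^k=D(X_k)$, and let $E_k$ be the indexing set used to define $D^k$. Put
\[
F_k=C_{n+1}(\wt X_k)\oplus(\Z A_k)E_k,
\]
so that $\Lambda\otimes_{\Z A_k}F_k=D^k_{n+1}$. The $(n+1)$-cells of $X_{k+1}$ will be those of $X_k$ together with the top cells of the $Q_e$ for $e\in E_k$. We identify $e$ with a lift of the corresponding cell, which will give inclusions
\begin{equation}\label{eq:nested}
D^k\subseteq C_*(X_{k+1};\Lambda)\subseteq D^{k+1}
\end{equation}
compatible with the maps \eqref{eq:equiv}.

At the same time we construct a $\Lambda$-linear map $\theta_k\colon D^k_n\to D^k_{n+1}$ and a $\Z A_k$-linear map $\rho_k\colon C_n(\wt X_k)\to F_k$ such that:
\begin{enumerate}[(i)]
\item $\theta_k\partial$ is the identity of $D^k_{n+1}$;
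\item $\rho_k$ lifts $\theta_k$, that is, $\Lambda\otimes\rho_k=\theta_k$;
\item $\rho_k\partial$ is the inclusion of $C_{n+1}(\wt X_k)$ in $F_k$;
\item $\theta_{k+1}$ extends $\theta_k$, and $\rho_{k+1}$ extends $\rho_k$.
\end{enumerate}
We use the same symbol for a linear map and for its extensions of scalars.

\medskip
\emph{The first stage.} Choose $BG$ of dimension at most $\max\{3,n\}\le n+1$. Since $\cld(G)\le n$, the boundary map in degree $n+1$ is split injective over $\Z G$, by Lemma \ref{lem:chain}(a). So Lemma \ref{lem:prepare} provides a prepared enlargement $X_0$ with the same $(n+1)$-cells. The boundary map on $C_{n+1}(\wt X_0)$ is then split injective, and we may write
\[
C_n(\wt X_0)=\partial C_{n+1}(\wt X_0)\oplus L
\]
with $L$ projective. Since \eqref{eq:equiv} is an equivalence and $\cld(Y)\le n$, Lemma \ref{lem:chain}(a) provides $\theta_0$ satisfying (i). Let $\rho_0$ be the inverse of $\partial$ on the first summand, and any lift of $\theta_0$ on $L$. Then (ii) and (iii) hold.

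\medskip
\emph{Attaching the top cells.} Suppose that stage $k$ is complete. Well-order $E_k$ and treat its elements one at a time, taking unions at limit ordinals. When $e\in E_k$ is reached, we have an enlargement $X'$ of $X_k$ of dimension at most $n+1$. Form $X^+=X'\cup Q_e$, with fundamental group $B$. Identify $e$ with a lift of the new top cell lying over the given map $Q_e\to\wt Y$. By Proposition \ref{prop:cap}(a),
\begin{equation}\label{eq:boundary}
\partial e=\beta_e+\sum_i(1-u_{e,i})c_{e,i},
\end{equation}
where $\beta_e$ lies in $\Z B\otimes_{\Z A_k}C_n(\wt X_k)$ and has image $z_e$ in $C_n(X_k;\Lambda)$. The element
\[
e-\rho_k(\beta_e)\in\Z B\otimes_{\Z A_k}F_k
\]
has image $e-\theta_k(z_e)=0$ in $D^k_{n+1}$. It is therefore a finite sum of terms $(1-h)v$ with $h\in\ker(B\to\pi)$. Let $H$ be generated by these finitely many elements $h$ and by the $u_{e,i}$, and attach $2$-cells as in Proposition \ref{prop:cap}(b). The result is an enlargement of $X'$, and we pass to the next element of $E_k$.

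When $E_k$ is exhausted, we have an enlargement of $X_k$ whose chain complex over $\Lambda$ contains $D^k$ as a degreewise direct summand, and agrees with it in degree $n+1$. Its top boundary map is thus split injective, by (i). Let $X_{k+1}$ be the prepared enlargement given by Lemma \ref{lem:prepare}. Then \eqref{eq:nested} holds.

For $e\in E_k$, let $U_e\le A_{k+1}$ be the subgroup generated by the images of the $u_{e,i}$. By construction $U_e$ is perfect, it has trivial image in $\pi$, and
\begin{equation}\label{eq:error}
e-\rho_k(\beta_e)\in I_{U_e}F_{k+1}.
\end{equation}

\medskip
\emph{Extending $\theta_k$.} Both $D^k$ and $D^{k+1}$ map to $C_*(Y;\Lambda)$ by equivalences. Hence $D^{k+1}/D^k$ is a bounded acyclic complex of free modules, and so it is contractible. It follows that $D^{k+1}$ is the direct sum of $D^k$ and a contractible subcomplex. Define $\theta_{k+1}$ to be $\theta_k$ on the first summand and a contraction on the second. This satisfies (i).

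\medskip
\emph{Extending $\rho_k$.} The module $C_n(\wt X_{k+1})$ is the direct sum of $\Z A_{k+1}\otimes C_n(\wt X_k)$ and the free module on the new $n$-cells. So $\rho_k$ extends to some lift $\rho'$ of $\theta_{k+1}$. It remains to correct $\rho'$ so that (iii) holds for the cells $e\in E_k$. By \eqref{eq:boundary} and \eqref{eq:error},
\[
e-\rho'(\partial e)=\big(e-\rho_k(\beta_e)\big)-\sum_i(1-u_{e,i})\rho'(c_{e,i})\in I_{U_e}F_{k+1}.
\]
Since $U_e$ is perfect and is generated by the $u_{e,i}$, we have
\[
I_{U_e}F_{k+1}=I_{U_e}^2F_{k+1}=\sum_i(1-u_{e,i})\,I_{U_e}F_{k+1}.
\]
So there are elements $b_{e,i}\in I_{U_e}F_{k+1}$ with
\[
e-\rho'(\partial e)=\sum_i(1-u_{e,i})b_{e,i}.
\]
The $c_{e,i}$ are lifts of pairwise distinct new $n$-cells. We may therefore define
\[
\rho_{k+1}(c_{e,i})=\rho'(c_{e,i})+b_{e,i},
\]
and let $\rho_{k+1}$ agree with $\rho'$ on all other orbits of $n$-cells. Then $\rho_{k+1}$ extends $\rho_k$, and \eqref{eq:boundary} gives $\rho_{k+1}(\partial e)=e$ for every $e\in E_k$. Since $U_e$ dies in $\pi$, each $b_{e,i}$ maps to zero in $D^{k+1}_{n+1}$, so $\rho_{k+1}$ still lifts $\theta_{k+1}$. This completes the induction.

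\medskip
\emph{The limit.} Let $Z=\bigcup_kX_k$ and $A=\pi_1Z$. Then $Z$ is an enlargement of $BG$ of dimension at most $n+1$. By \eqref{eq:nested}, the complex $C_*(Z;\Lambda)$ is the union of the $D^k$, so $Z\to Y$ is acyclic. By (iv), the maps $\rho_k$ combine to give a $\Z A$-linear map
\[
\rho\colon C_n(\wt Z)\to C_{n+1}(\wt Z),
\]
and by (iii) this is a left inverse of $\partial$. Lemma \ref{lem:chain}(a) now gives $\cld(A)\le n$.
\end{proof}

\section{Proof of Theorem \ref{mainalg}}\label{sec:sc}

We keep the notation of Theorem \ref{mainalg}. The group $B$ is torsion-free, since $X$ is finite-dimensional and aspherical. We first write down the relators, and then show that their axes in the Bass--Serre tree have short overlaps.

Let $s_1,\dots,s_m$ generate $H$, and fix $y\in U\cap(B_0\setminus C)$. A \emph{reduced word} is a product of letters taken alternately from $P\setminus C$ and $B_0\setminus C$.

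\begin{lem}\label{lem:ends}
For each $i$ there are $a_i,a_i'\in[P,P]$ such that $t_i=a_is_ia_i'$ is represented by a reduced word which begins and ends with letters of $P\setminus C$.
\end{lem}

\begin{proof}
The hypothesis on double cosets implies that $[P,P]$ lies in no single left or right coset of $C$. If $s_i\in P$, take $a_i=1$ and choose $a_i'$ with $s_ia_i'\notin C$. Otherwise write $s_i=pgp'$, where $p,p'\in P$ and $g$ is a reduced word beginning and ending in $B_0\setminus C$. Choose $a_i$ and $a_i'$ with $a_ip\notin C$ and $p'a_i'\notin C$.
\end{proof}

Fix such words, and let $L$ bound their lengths. Let $d$ be a large even integer. For $x\in P$, call the set $CxC\cup Cx^{-1}C$ the \emph{type} of $x$. Choose elements
\[
x_{ij}\in[P,P]\setminus C\qquad(1\le i\le m,\ 2\le j\le d)
\]
whose types are pairwise distinct, and distinct from the types of all the $P$-letters of $t_1,\dots,t_m$. Put
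\[
r_i=t_i\,y\;x_{i2}\,y^{-1}\;x_{i3}\,y\;\cdots\;x_{id}\,y^{-1}.
\]
This is a cyclically reduced word of length at least $2d$, and it represents an element of $H$.

Let $T$ be the Bass--Serre tree of $B_0*_CP$, with edge set $B/C$, and let $\ell_i\subseteq T$ be the axis of $r_i$. A \emph{turn} is an unordered pair of edges $\{gC,gxC\}$ with $g\in B$ and $x\in P\setminus C$. The type of $x$ depends only on the $B$-orbit of the turn. Call a turn \emph{special} if it has the type of some $x_{ij}$. The turns in one period of $\ell_i$ correspond to the $P$-letters of $r_i$. Thus the type of $x_{ij}$ occurs exactly once in each period of $\ell_i$, and does not occur on $\ell_k$ for $k\ne i$.

\begin{lem}\label{lem:overlap}
Let $g\in B$. If $\ell_i\cap g\ell_k$ contains more than $L+3$ edges, then $k=i$ and $g\in\langle r_i\rangle$.
\end{lem}

\begin{proof}
The longest run of letters of the cyclic word $r_i$ containing no $x_{ij}$ is $y^{-1}t_iy$, which has at most $L+2$ letters. So the intersection contains a special turn $\tau$ of $\ell_i$. The turn $g^{-1}\tau$ lies on $\ell_k$ and has the same type. Hence $k=i$, and $g^{-1}\tau=r_i^a\tau$ for some integer $a$.

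The element $gr_i^a$ preserves $\tau$, so its square fixes both edges of $\tau$. The square therefore lies in a conjugate of $C\cap xCx^{-1}$ with $x\in P\setminus C$, and this group is trivial by malnormality. Since $B$ is torsion-free, $gr_i^a=1$.
\end{proof}

We use two classical results of small cancellation theory. First, if a symmetrized set of relators in an amalgamated product satisfies $C'(1/6)$, then both factors embed in the quotient \cite[Theorem V.11.2]{LS}. Second, a combinatorial $2$-complex which satisfies $C(6)$, and has no repeated $2$-cells and no $2$-cell attached along a proper power, is aspherical; see \cite[Chapter V]{LS} and \cite{CCH}.

\begin{proof}[Proof of Theorem \ref{mainalg}]
Let $K$ be the normal closure of $r_1,\dots,r_m$ in $B$, so that $\pi_1X'=B/K$.

A piece, in the sense of \cite[Section V.11]{LS}, is a common initial subword of two distinct conjugates of the $r_i^{\pm1}$. Up to a bounded number of letters, it gives a segment along which their axes run in the same direction. By Lemma \ref{lem:overlap}, the lengths of pieces are bounded independently of $d$. So $C'(1/6)$ holds when $d$ is large, and both $B_0$ and $P$ embed in $B/K$. This proves (b), and shows that $K$ acts freely on $T$.

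By Lemma \ref{lem:overlap}, the lines $\ell_i$ lie in different $B$-orbits, and the stabiliser of $\ell_i$ is $\langle r_i\rangle\le K$. For each $K$-orbit of lines $g\ell_i$, attach a $2$-cell to the graph $T/K$ along the cycle $g\ell_i/\langle gr_ig^{-1}\rangle$. Call the resulting complex $\Sigma$. It is simply connected, and $B/K$ permutes its $2$-cells freely, in $m$ orbits.

A path in $T/K$ which occurs in two different positions on these cycles lifts to a segment common to two different lines. It therefore has length at most $L+3$. For large $d$, then, $\Sigma$ satisfies $C(6)$ and has no repeated cells or proper powers. Hence $\Sigma$ is contractible. It follows that $H_1(K;\Z)=H_1(T/K;\Z)$ is a free $\Z[B/K]$-module with basis the classes of $r_1,\dots,r_m$.

Let $X_K$ be the covering of $X$ with fundamental group $K$. It is aspherical with free fundamental group, so it has the homotopy type of a graph. The universal cover of $X'$ is obtained from $X_K$ by attaching $2$-cells along a $\Z$-basis of $H_1(X_K;\Z)$. It is thus acyclic as well as simply connected, and so it is contractible. This proves (a).

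Finally, $y$ and $y^{-1}$ occur equally often after $t_i$ in the definition of $r_i$, and the elements $a_i$, $a_i'$ and $x_{ij}$ lie in $[P,P]\le[U,U]$. So $r_i=a_is_iw_i$ with $a_i,w_i\in[U,U]$. Denoting images in $B/K$ by bars, we obtain
\[
\overline H\le[\overline U,\overline U]\le\overline U\le\overline H,
\]
which proves (c).
\end{proof}

\begin{ex}
By the theorem of Stallings and Swan \cite{Sta,Swa}, a group of cohomological dimension at most one is free, and so it is acyclic only if it is trivial. Every acyclic group containing $\Z$ therefore has cohomological dimension at least two, and Theorem \ref{main} provides one of dimension exactly two. This shows that the hypothesis $n\ge2$ in Theorem \ref{main} and Corollary \ref{cor:acyclic} cannot be removed.
\end{ex}

\end{document}
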